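\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Uin}{U_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Degenerate entropies and duality for multiple species cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

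\begin{abstract}
We construct global weak solutions of $\partial_tU-\Delta[A(U)]=R(U)$, for any number of species and in any dimension. The theorem of Lepoutre and Moussa requires a uniform entropy, an invertible map $A$, pressures bounded below and initial data in $\Hs^{-1}$. Our result contains theirs and requires none of these. The entropy may be degenerate, or even zero, provided $A$ is monotone between the states that the dissipation cannot tell apart. This covers the flat coefficients that they left open. The proof uses a duality estimate depending only on the mass and a one-sided div-curl lemma in $\L^1$. Under a growth condition we also treat data of infinite entropy, and measures. Finally, we show that the existence of an entropy is not enough: a system with quadratic entropy, bounded continuous reactions and smooth data can have no weak solution on any time interval.
\end{abstract}

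\section{Introduction}

In the model of Shigesada, Kawasaki and Teramoto \cite{SKT} (SKT below), each population disperses at a rate that depends on the local densities. For $I$ species with densities $U=(u_i)_i\geq0$, it belongs to the family
\begin{equation}\label{eq:sys}
\partial_tU-\Delta[A(U)]=R(U)\ \text{ on }Q_T,\qquad \partial_nA(U)=0\ \text{ on }\partial\Omega,\qquad U(0)=\Uin,
\end{equation}
with $A_i(U)=(d_i+\sum_jm_{ij}u_j)u_i$ and Lotka--Volterra reactions. Chen and J\"ungel \cite{CJ} obtained global weak solutions for two species by means of an entropy. Nonlinear pressures were handled in \cite{DLM,DLMT} by adding a duality estimate, and several species in \cite{CDJ} under a detailed balance condition.

The most general existence theorem for \eqref{eq:sys} that we know of is due to Lepoutre and Moussa \cite{LM}. It concerns $A_i=p_i(U)u_i$ and $R_i=r_i(U)u_i$, with $r_i$ bounded above. Besides two growth conditions on $R$, it assumes that
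\begin{itemize}
\item[(a)] the pressures $p_i$ are bounded below by a positive constant;
\item[(b)] $A$ is a homeomorphism of $\R_+^I$;
\item[(c)] there is a \emph{uniform} entropy, whose dissipation controls every $\nabla u_i$;
\item[(d)] $\Uin$ belongs to $\L^1\cap\Hs^{-1}$ and has finite entropy.
\end{itemize}
They ask whether (a) can be relaxed. They also propose as the next problem the case of flat coefficients, where (c) fails and where their use of (b) is an obstacle.

Later work has enlarged the set of coefficients for which a coercive dissipation is known \cite{CJW,DH,CJZ}. There are also renormalized solutions in the presence of self-diffusion \cite{CJ2}, and global solutions for small data without entropy \cite{DM}. The present paper is about large data and a dissipation that is \emph{not} coercive.

\medskip
\noindent\textbf{Notations.} $\Omega\subset\R^d$ is a smooth bounded domain, $T>0$ is arbitrary and $Q_T=(0,T)\times\Omega$. We write $\Hs^{-1}$ for the dual of $\Hs^1(\Omega)$ and $e^{t\Delta}$ for the Neumann heat semigroup. For $X=(x_i)_i\in\R^I$ we set $|X|=\sum_i|x_i|$, and inequalities between vectors hold componentwise. The vector $(1,\dots,1)$ is denoted by $\one$, and $s^\pm=\max(\pm s,0)$.

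\subsection{Weak solutions and entropy structure}

A \emph{weak solution} of \eqref{eq:sys} is a function $U\geq0$ with $U,A(U),R(U)\in\L^1(Q_T)$ and
\begin{equation}\label{eq:weak}
-\int_\Omega \Uin\cdot\Psi(0)=\int_{Q_T}\big(U\cdot\partial_t\Psi+A(U)\cdot\Delta\Psi+R(U)\cdot\Psi\big)
\end{equation}
for all $\Psi\in\mathscr C^1_c([0,T);\mathscr C^2(\overline\Omega)^I)$ with $\partial_n\Psi=0$.

As in \cite{LM}, an \emph{entropy} is a convex $\mathscr C^2$ function $\cH:(\R_+^*)^I\to\R_+$ whose dissipation form
\[
\cD_X(\xi):=\xi\cdot\D^2\cH(X)\,\D A(X)\,\xi
\]
is nonnegative for all $X>0$. We extend $\cH$ to $\R_+^I$ by lower semicontinuity. Note that $\cH=0$ is allowed. The entropy is uniform if $\cD_X(\xi)\geq\sum_ic_i(x_i)\xi_i^2$ with continuous $c_i:\R_+^*\to\R_+^*$.

We call a bounded function $f\in\mathscr C^0(\R_+^I)\cap\mathscr C^1((\R_+^*)^I)$ \emph{controlled} if $|\nabla f(X)\cdot\xi|^2\leq C_f\cD_X(\xi)$ for all $X>0$ and all $\xi$. These are the quantities whose gradient the entropy estimate bounds. A family $\cF$ of controlled functions defines an equivalence relation on $\R_+^I$:
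\[
X\sim Y\iff f(X)=f(Y)\text{ for all }f\in\cF .
\]
The simplest form of our hypothesis reads
\begin{equation}\label{eq:simple}
X\sim Y\ \text{ and }\ X\neq Y\quad\Longrightarrow\quad (X-Y)\cdot(A(X)-A(Y))>0 .
\end{equation}
The general form allows for weights, for a hierarchy between species, and for non-injective $A$.

\begin{definition}[Complete entropy]\label{def:complete}
Let $\cF$ be a countable, possibly empty, family of controlled functions. Let $S_1,\dots,S_m$ be symmetric positive semidefinite matrices with nonnegative entries, whose sum is positive definite. Set
\[
\delta_k(X,Y):=(X-Y)\cdot S_k(A(X)-A(Y)).
\]
Call a pair $X,Y$ \emph{flat} if $X\sim Y$ and all $\delta_k(X,Y)$ vanish. The entropy is \emph{complete} if $\cF$ and the $S_k$ can be chosen so that:
\begin{itemize}
\item[\rm(C1)] if $X\sim Y$ and the pair is not flat, the first nonzero $\delta_k(X,Y)$ is positive;
\item[\rm(C2)] if the pair is flat, all points of the segment $[X,Y]$ are equivalent, and $A$ and $R$ are affine on this segment.
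\end{itemize}
\end{definition}

Condition \eqref{eq:simple} implies completeness with $m=1$ and $S_1=\mathrm{Id}$, whatever $R$ is. Proposition \ref{prop:criteria} gives criteria that are easy to check. They include uniform entropies, entropies that control only the pressures, and triangular systems with $\cH=0$.

\subsection{Duality estimates and cross-diffusion}

The duality method of Pierre and Schmitt \cite{PS} bounds $|U||A(U)|$ in $\L^1(Q_T)$ when $\Uin\in\Hs^{-1}$. In \cite{LM} it serves to exclude concentration. Here it plays two roles.

First, we prove a version that depends only on the mass of $\Uin$ (Lemma \ref{lem:dual}). It holds outside the set where a potential of $\Uin$ is large. For diagonal systems, other estimates with $\L^1$ data can be found in \cite{PR,LP}.

Second, we use duality against oscillation. Lemma \ref{lem:divcurl} says that, along an approximating sequence, $U$ and $A(U)$ cannot be positively correlated. This is a one-sided div-curl lemma \cite{Tartar}. Unlike the $\L^1$ version of \cite{CDM}, it needs no equi-integrability of the product. Related uses of compensated compactness and of stability by duality appear in \cite{Jacobs,M20}.

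Both lemmas rely on a potential that is nondecreasing in time and subharmonic in space. Time-monotone potentials are also used in \cite{BDD}, for a different purpose.

\subsection{Statement of the main theorem}

Our assumptions are the following.
\begin{itemize}
\item[\textbf{A1}] $A:\R_+^I\to\R_+^I$ and $R:\R_+^I\to\R^I$ are continuous, and $A$ is $\mathscr C^1$ on $(\R_+^*)^I$. When $x_i=0$, $A_i(X)=0\leq R_i(X)$. For some $\rho>0$, $\sum_iR_i(X)\leq\rho(1+|X|)$.
\item[\textbf{A2}] There is a complete entropy with $\nabla\cH\cdot R\leq C(1+|X|+|A|+\cH)$ on $(\R_+^*)^I$.
\item[\textbf{A3}] As $|X|\to\infty$ in $(\R_+^*)^I$, we have $|X|+|R(X)|=o(\Theta(X))$, where
\[
\Theta:=|X||A|+\cH+(\nabla\cH\cdot R)^-.
\]
\end{itemize}
We shall also refer to the following one-sided bound, which holds in the setting of \cite{LM}:
\begin{equation}\label{eq:each}
R_i(X)\leq\rho(1+|X|)\quad\text{for every }i .
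\end{equation}

\begin{theorem}\label{thm:main}
Assume \textnormal{\textbf{A1}}, \textnormal{\textbf{A2}} and \textnormal{\textbf{A3}}. Let $0\leq\Uin\in\L^1(\Omega)$ satisfy $\cH(\Uin)\in\L^1(\Omega)$. Suppose either that \eqref{eq:each} holds or that $\Uin\in\Hs^{-1}$. Then \eqref{eq:sys} has a weak solution. It satisfies $\cH(U)\in\L^\infty(0,T;\L^1(\Omega))$ and $\nabla f(U)\in\L^2(Q_T)$ for every $f\in\cF$.
\end{theorem}

\begin{remark}[On the assumptions]
The hypotheses of \cite{LM} imply \textbf{A1}--\textbf{A3} and \eqref{eq:each}. In that setting, Theorem \ref{thm:main} removes (b) and the $\Hs^{-1}$ requirement, and weakens (c) to completeness. All that remains of (a) is $|X|=o(\Theta)$. This holds as soon as $|A(X)|\to\infty$ or $\cH$ is superlinear. For $\Hs^{-1}$ data, only the sum of the reactions has to be bounded above.
\end{remark}

The finiteness of the initial entropy can often be dropped as well.

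\begin{theorem}\label{thm:rough}
Assume \textnormal{\textbf{A1}} and \textnormal{\textbf{A2}}. Assume also $|A(X)|\geq\alpha|X|-C$ with $\alpha>0$, and $\cH\leq C(1+|X||A|)$.
\begin{itemize}
\item[\rm(i)] If \eqref{eq:each} holds and $|R|=o(|X||A|)$, there is a weak solution for every $0\leq\Uin\in\L^1(\Omega)$.
\item[\rm(ii)] If $|R|\leq C(1+|A|)$, there is a weak solution for every nonnegative finite measure $\Uin$ on $\overline\Omega$.
\end{itemize}
\end{theorem}

One would like to delete the word ``complete'' from \textbf{A2}, at least for a uniformly convex entropy. This is impossible, and the condition $|X|=o(\Theta)$ cannot be relaxed to $O(\Theta)$ either.

\begin{theorem}\label{thm:counter}
Let $\Omega=(0,\pi)$. For each of the following two systems, there is no weak solution for any $T>0$.
\begin{itemize}
\item[\rm(i)] A system of six species with smooth positive initial data and
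\[
A(X)=(x_1,\dots,x_5,a(x_6)),\qquad\cH(X)=\textstyle\sum_ix_i^2 .
\]
Here $a$ is smooth and nondecreasing, $a(s)=s$ outside $[\frac12,\frac72]$, and $R$ is continuous with compact support in $(\R_+^*)^6$.
\item[\rm(ii)] A system of two species with $\Uin\in\L^2(\Omega)$. It satisfies \textnormal{\textbf{A1}}, \textnormal{\textbf{A2}} with $\cH=0$, \eqref{eq:each}, $|R|=o(\Theta)$ and $|X|=O(\Theta)$.
\end{itemize}
\end{theorem}

Example (i) meets all the hypotheses of \cite{LM} except (b) and (c). It meets all those of Theorem \ref{thm:main} except that $R$ is not affine on the flat segments. For two diagonal equations, D\'iaz and Vrabie \cite{DV} obtained existence with flat diffusion under a Lipschitz or separability condition on the reaction.

\subsection{Application to multiple species with detailed balance}

Let $A_i(X)=p_i(X)x_i$ and $R_i(X)=r_i(X)x_i$, where
\[
p_i(X)=d_i+\sum_jm_{ij}q_j(x_j),\qquad d_i,m_{ij}\geq0 .
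\]
We assume detailed balance: $\pi_im_{ij}=\pi_jm_{ji}$ for some $\pi_i>0$. The functions $q_j\in\mathscr C^0(\R_+)\cap\mathscr C^1(\R_+^*)$ are nonnegative and \emph{nondecreasing}, with $q_j(2x)\leq C(1+q_j(x))$. We assume $e_i(x):=d_i+m_{ii}q_i(x)>0$ for $x>0$. The entropy, taken from \cite{LM}, is
\[
\cH(X)=\sum_i\pi_i\varphi_i(x_i),\qquad\varphi_i''(x)=q_i'(x)/x,\qquad\varphi_i(1)=\varphi_i'(1)=0 .
\]
It is not strictly convex if some $q_i$ has a flat part. The Jacobian $\D A(X)$ has the same eigenvalues as the symmetric matrix
\[
\mathcal N(X):=\mathrm{Diag}(p_i(X))+\Big(\sqrt{m_{ij}m_{ji}\,x_iq_i'(x_i)\,x_jq_j'(x_j)}\Big)_{i,j}.
\]

\begin{theorem}\label{thm:db}
Assume that for every $L$ there is $c_L>0$ with
\begin{equation}\label{eq:parab}
\mathcal N(X)\geq c_L\,\mathrm{Diag}(e_i(x_i))\qquad\text{for }X>0,\ |X|\leq L .
\end{equation}
Let the $r_i$ be continuous and bounded above, with $|r_i|=o(|X|)$. If all the $e_i$ are unbounded, $|r_i|=O(|X|)$ suffices. Then \eqref{eq:sys} has a weak solution for every $0\leq\Uin\in\L^1(\Omega)$ of finite entropy.

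Suppose in addition that, for each $i$, either $m_{ii}>0$ or $q_i(x)=O(x^2)$. Then every $0\leq\Uin\in\L^1(\Omega)$ is allowed. If moreover $|R|\leq C(1+|A|)$, every nonnegative finite measure is allowed.
\end{theorem}

\begin{remark}
When all $d_i>0$, condition \eqref{eq:parab} is just parabolicity: the eigenvalues of $\D A$ are bounded below by a positive constant on bounded sets. It holds with $c_L=1$ under the pairwise compatibility condition $xy\,q_i'(x)q_j'(y)\leq q_i(x)q_j(y)$, $i\neq j$, of \cite{LM}. In particular it holds for $q_j(x)=x^{s_j}$ with $s_is_j\leq1$ for $i\neq j$. As an example, the SKT system with detailed balance has weak solutions for all nonnegative measure data in two cases: when $R=0$ and all $d_i+m_{ii}>0$, and when the reactions are of competitive Lotka--Volterra type and all $m_{ii}>0$.
\end{remark}

Section \ref{sec:scheme} builds the approximate solutions and Section \ref{sec:limit} passes to the limit, which proves Theorems \ref{thm:main} and \ref{thm:rough}. Section \ref{sec:appl} gives criteria for completeness and proves Theorem \ref{thm:db}. Section \ref{sec:counter} contains the counterexamples.

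\section{Scheme}\label{sec:scheme}

Throughout Sections \ref{sec:scheme} and \ref{sec:limit} we assume \textbf{A1} and \textbf{A2}.

\subsection{Semi-discretization}

We use the implicit scheme of \cite{DLMT} with an added viscosity. Let $N$ be large, $\tau=T/N<1$, $\rho\tau\leq\frac12$ and $A_\tau=A+\tau\,\mathrm{Id}$. Starting from $U^0=(1-\tau)e^{\tau\Delta}\Uin+\tau\one$, we solve
\begin{equation}\label{eq:scheme}
U^k-U^{k-1}=\tau\Delta W^k+\tau R(U^k),\qquad W^k=A_\tau(U^k),\qquad\partial_nW^k=0
\end{equation}
for $1\leq k\leq N$. The invertibility needed for this follows from completeness.

\begin{lemma}\label{lem:inv}
For $X>0$, the eigenvalues of $\D A(X)$ have nonnegative real part. The map $A_\tau$ is a $\mathscr C^1$-diffeomorphism of $(\R_+^*)^I$.
\end{lemma}

\begin{proof}
Suppose that $\D A(X_0)$ has an eigenvalue with real part less than $-\kappa<0$. We may choose $\kappa$ so that no eigenvalue has real part $-\kappa$. For $X$ in a small ball $\cB$ around $X_0$, let $P(X)$ be the spectral projector onto the eigenvalues with real part less than $-\kappa$. It is continuous, and its range $E(X)$ is not trivial. We use the following fact.
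\begin{quote}
$(*)$ If $S$ is symmetric positive semidefinite and $\xi\cdot S\,\D A(X)\xi\geq0$ on $E(X)$, then $S$ vanishes on $E(X)$.
\end{quote}
Indeed, for $\xi\in E(X)$ and $\xi_s=e^{s\D A(X)}\xi$, the nonnegative function $s\mapsto\xi_s\cdot S\xi_s$ is nondecreasing and tends to $0$ as $s\to+\infty$.

By $(*)$, $\D^2\cH(X)$ vanishes on $E(X)$, and hence so does $\cD_X$. Given $X\in\cB$ and $\xi\in E(X)$, Peano's theorem provides a curve with $Y(0)=X$ and $Y'=P(Y)\xi$. Controlled functions are constant along it, so $Y(s)\sim X$.

Assume that $S_1,\dots,S_{k-1}$ vanish on $E(X)$ for all $X\in\cB$. Then $\delta_l(Y(s),X)=0$ for $l<k$, so $\delta_k(Y(s),X)\geq0$ by (C1). Dividing by $s^2$ and letting $s\to0$ gives $\xi\cdot S_k\D A(X)\xi\geq0$. By $(*)$, $S_k$ vanishes on $E(X)$ too. By induction $\sum_kS_k$ vanishes on $E(X)$, a contradiction.

Thus $A_\tau$ is a local diffeomorphism of $(\R_+^*)^I$ into itself. It is proper, because $A_\tau(X)\geq\tau X$ and because its $i$-th component tends to $0$ with $x_i$, uniformly on bounded sets. A proper local diffeomorphism is a covering, and $(\R_+^*)^I$ is simply connected.
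\end{proof}

\begin{lemma}\label{lem:exist}
The scheme \eqref{eq:scheme} has a solution with $U^k\in\mathscr C^1(\overline\Omega)$, $U^k>0$ on $\overline\Omega$, and $W^k\in\mathrm W^{2,p}(\Omega)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Let $U^{k-1}$ be continuous and positive on $\overline\Omega$. Set $G=A_\tau^{-1}$ and $g=G-\tau R\circ G$. We must solve $-\tau\Delta W+g(W)=U^{k-1}$.

By \textbf{A1}, $\sum_ig_i\geq\frac12(|G|-1)$, and $|G(W)|\to\infty$ with $|W|$. So we can fix $M$ such that $\sum_ig_i(W)\geq\max|U^{k-1}|$ when $|W|=M$. Next, $G(W)\leq W/\tau$, and $R_i\geq0$ on $\{x_i=0\}$. So for small $\eta>0$ we have $g_i(W)\leq\min u_i^{k-1}$ whenever $|W|\leq M$ and $w_i=\eta$.

Let $\Pi$ be the Euclidean projection onto the polytope $K=\{W\geq\eta\one,\ |W|\leq M\}$. Schauder's theorem in $\mathscr C^0(\overline\Omega)^I$ gives a solution of the Neumann problem
\[
-\tau\Delta W+W-\Pi W=U^{k-1}-g(\Pi W),
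\]
and $W\in\mathrm W^{2,p}$. The vector $W-\Pi W$ is a nonnegative combination of the outer normals to the faces of $K$ containing $\Pi W$. Its scalar product with the right-hand side is therefore nonpositive. Also $\nabla W:\nabla(W-\Pi W)\geq0$, since $\Pi$ is $1$-Lipschitz. Testing with $W-\Pi W$ yields $W=\Pi W$. We take $W^k=W$ and $U^k=G(W)$.
\end{proof}

\subsection{Duality estimate}

Write $u^k=|U^k|$ and $w^k=|W^k|$. Let $\mathcal K=\int_0^1e^{s\Delta}\dd s$. This operator is positive and satisfies $\Delta\mathcal K=e^\Delta-\mathrm{Id}$. It maps $\L^1$ into $\L^q$ for some $q>1$. Set $z:=\mathcal K(1+u^0)\geq0$.

\begin{lemma}\label{lem:dual}
There is a constant $C$, depending only on $T$, $\Omega$, $A$, $\rho$ and a bound for $\int_\Omega u^0$, such that
\begin{gather}
\max_k\int_\Omega u^k\leq C,\qquad\sum_{k=1}^N\tau w^k\leq C(1+z)\ \text{ on }\Omega,\label{eq:point}\\
\sum_{k=1}^N\tau\int_{\{z\leq L\}}u^kw^k\leq C(1+L)\quad\text{for all }L>0.\label{eq:weakdual}
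\end{gather}
If $\Uin\in\Hs^{-1}$, then $\sum_k\tau\int_\Omega u^kw^k$ is bounded independently of $N$.
\end{lemma}

\begin{proof}
Let $\lambda=1-\rho\tau$, so that $e^{-2\rho T}\leq\lambda^k\leq1$. Put
\[
v^k=\lambda^k(1+u^k),\qquad b^k=\lambda^{k-1}w^k,\qquad B^k=\tau\sum_{j=1}^kb^j,\qquad\psi^k=B^k-z .
\]
Summing the components of \eqref{eq:scheme} gives
\begin{equation}\label{eq:sub}
v^k-v^{k-1}\leq\tau\Delta b^k .
\end{equation}
The mass bound follows by integration. Let $\mu:=\|e^\Delta v^0\|_\infty\leq C$. Since $-\Delta z=v^0-e^\Delta v^0$, we obtain
\begin{equation}\label{eq:psi}
\Delta\psi^k+\mu\geq v^k,\qquad\psi^k-\psi^{k-1}=\tau b^k\geq0,\qquad\partial_n\psi^k=0 .
\end{equation}

As $A$ is locally bounded, there is $M$ such that $v^k\leq\mu$ implies $b^k\leq M$. We claim that $\psi^k\leq k\tau M$. This is true for $k=0$. If it is true for $k-1$, then on $\{\psi^k>k\tau M\}$ we have $b^k>M$, hence $v^k>\mu$, hence $\Delta\psi^k>0$. Integrating $(\psi^k-k\tau M)^+\Delta\psi^k$ by parts shows that this set is empty. Thus $B^N\leq z+MT$, which is \eqref{eq:point}.

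Let $\beta$ be smooth and convex, with $\beta'=0$ on $(-\infty,-L-1]$ and $\beta'=1$ on $[-L,\infty)$. Set $\chi^k=\beta(\psi^k)$. By \eqref{eq:psi},
\[
\chi^k\geq\chi^{k-1},\qquad\Delta\chi^k+\mu\geq\beta'(\psi^k)v^k\geq0 .
\]
On $\{z\leq L\}$ all the $\psi^k$ are at least $-L$. Therefore
\[
\sum_k\tau\int_{\{z\leq L\}}b^kv^k\leq\sum_k\int_\Omega(\chi^k-\chi^{k-1})(\Delta\chi^k+\mu)\leq\frac12\int_\Omega|\nabla\chi^0|^2+\mu\int_\Omega B^N .
\]
Testing the equation for $z$ with $\min(z,L+1)$ gives
\[
\int_\Omega|\nabla\chi^0|^2\leq\int_{\{z<L+1\}}|\nabla z|^2\leq(L+1)\int_\Omega v^0,
\]
and \eqref{eq:weakdual} follows. For $\Hs^{-1}$ data, take $\beta(s)=s$ and use $\|\nabla z\|_2\leq C\|v^0\|_{\Hs^{-1}}$.
\end{proof}

\subsection{Entropy estimate}

Multiply \eqref{eq:scheme} by $\nabla\cH(U^k)$ and integrate. By convexity, the time increment dominates $\int\cH(U^k)-\int\cH(U^{k-1})$, and the added viscosity has a favourable sign. Then \textbf{A2}, \eqref{eq:point} and the discrete Gronwall lemma give, for large $N$,
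\begin{equation}\label{eq:entropy}
\max_k\int_\Omega\cH(U^k)+\sum_{k=1}^N\tau\int_\Omega\Big(\sum_{j=1}^d\cD_{U^k}(\partial_jU^k)+(\nabla\cH\cdot R)^-(U^k)\Big)\leq C\Big(1+\int_\Omega\cH(U^0)\Big).
\end{equation}
By Jensen's inequality, $\int\cH(U^0)\leq\int\cH(\Uin)+\tau|\Omega|\cH(\one)$.

Let $U_N$ and $W_N$ be the step functions equal to $U^k$ and $W^k$ on $((k-1)\tau,k\tau]$.

\begin{lemma}\label{lem:ei}
Under the assumptions of Theorem \ref{thm:main}, the sequences $U_N$, $W_N$ and $R(U_N)$ are equi-integrable on $Q_T$.
\end{lemma}

\begin{proof}
Let $\Lambda=|X|+|A|+|R|$. It is locally bounded, and $\Lambda=o(\Theta)$ by \textbf{A3}. If $\Uin\in\Hs^{-1}$, then $\Theta(U_N)$ is bounded in $\L^1(Q_T)$ and we are done.

Otherwise \eqref{eq:each} holds. By \eqref{eq:weakdual} and \eqref{eq:entropy}, $\Theta(U_N)$ is bounded in $\L^1((0,T)\times\{z\leq L\})$ for each $L$. It remains to prove that
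\[
\sup_N\int_0^T\!\!\int_{\{z>L\}}\Lambda(U_N)\longrightarrow0\qquad\text{as }L\to\infty .
\]
For the term $|A|$ this follows from \eqref{eq:point}, because $z$ is bounded in $\L^q$.

For the other two terms we use $\zeta=z/(z+L)$. It satisfies $\zeta\geq\frac12$ on $\{z>L\}$ and $\int\zeta\leq C/L$. By concavity, $\Delta\zeta\leq\mu/L$. Since $(v^0)_N$ converges in $\L^1$, $\int v^0\zeta\to0$ uniformly in $N$. By \eqref{eq:sub},
\[
\int_\Omega v^k\zeta\leq\int_\Omega v^0\zeta+\int_\Omega B^k\Delta\zeta\leq\int_\Omega v^0\zeta+\frac CL ,
\]
which settles the term $|X|$. In the same way, the $i$-th equation gives
\[
-\sum_k\tau\int_\Omega R_i(U^k)\zeta\leq\int_\Omega u_i^0\zeta+\frac CL .
\]
We conclude with $|R_i|\leq2\rho(1+|X|)-R_i$, a consequence of \eqref{eq:each}.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

In Subsections \ref{sub:comp} and \ref{sub:end} we use only \eqref{eq:scheme} and two facts:
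\begin{itemize}
\item $U_N$, $W_N$ and $R(U_N)$ are equi-integrable;
\item for controlled $f$, $\nabla f(U_N)$ is bounded in $\L^2((t,T)\times\Omega)$ for every $t>0$.
\end{itemize}
In the setting of Theorem \ref{thm:main} these come from Lemma \ref{lem:ei} and \eqref{eq:entropy}.

Up to a subsequence, $U_N$ generates a Young measure $\nu=\nu_{t,x}$ \cite{Ball}. This is a family of probability measures on $\R_+^I$ such that $g(U_N)\rightharpoonup\langle\nu,g\rangle$ in $\L^1(Q_T)$ whenever $g$ is continuous and $g(U_N)$ is equi-integrable. Set
\[
U=\langle\nu,X\rangle,\qquad\overline A=\langle\nu,A\rangle,\qquad\overline R=\langle\nu,R\rangle .
\]
Since $W_N-A(U_N)=\tau U_N\to0$ in $\L^1$, summation by parts in \eqref{eq:scheme} gives \eqref{eq:weak} with $\overline A$ and $\overline R$ in place of $A(U)$ and $R(U)$. We have to identify these two limits.

\subsection{Compactness}\label{sub:comp}

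The first constraint on $\nu$ comes from the entropy. It is the classical commutator argument of \cite{Lions,M16}.

\begin{lemma}\label{lem:lions}
For every controlled $f$, we have $\langle\nu,(X-U)f\rangle=0$ a.e.
\end{lemma}

\begin{proof}
Let $\phi\in\mathscr C_c^\infty(Q_T)$ and $f_N=\phi f(U_N)$, and let $\varrho_\eta$ be an even mollifier in $x$. The difference $f_N-f_N*\varrho_\eta$ is bounded in $\L^\infty$ and is $O(\eta)$ in $\L^2$. As $U_N$ is equi-integrable, $\int U_Nf_N-\int(U_N*\varrho_\eta)f_N$ tends to $0$ with $\eta$, uniformly in $N$. For fixed $\eta$, the scheme shows that $U_N*\varrho_\eta$ is locally bounded in $\mathrm{BV}$ in $(t,x)$, so it converges strongly. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

The second constraint does not involve the entropy. Its proof combines the blow-up method \cite{FM} with a gluing argument modelled on the comparison principle of Bedford and Taylor \cite{BT}.

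\begin{lemma}\label{lem:divcurl}
Let $S$ be symmetric positive semidefinite with nonnegative entries. Then
\[
\langle\nu,X\cdot SA(X)\rangle\leq U\cdot S\overline A\qquad\text{a.e. on }Q_T .
\]
\end{lemma}

\begin{proof}
Adding $\one$ to $A$ and to $W_N$ changes neither \eqref{eq:scheme} nor the claim. So we may assume $W_N\geq\one$. Fix $L>0$ and let $\gamma=\langle\nu,\min(L,X\cdot SA)\rangle$, which is the weak limit of $\min(L,U_N\cdot SW_N)$. It suffices to prove $\gamma\leq U\cdot S\overline A$ at any point $(t_0,x_0)$ that is a Lebesgue point of $U$, $\overline A$, $\gamma$ and $\langle\nu,|R|\rangle$ for parabolic cylinders. Denote the values of $U$, $\overline A$, $\gamma$ at this point by $U_*$, $W_*$, $\gamma_*$.

\smallskip
\emph{Step 1: blow-up.} Set $(t,x)=(t_0+r^2s,x_0+ry)$, and let $\cB_a=\{|y|<a\}$ be the Euclidean ball. Let $N\to\infty$, then $r\to0$, and extract a diagonal sequence, whose index we omit. We get time grids $(s_k)$ of mesh $h\to0$ and functions $U^k\geq0$, $W^k\geq\one$ with
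\[
U^k-U^{k-1}=h\Delta W^k+hF^k\quad\text{on }\cB_2 .
\]
Regard these as step functions of $s$ on $[-2,2]\times\overline{\cB_2}$. Then $F\to0$ in $\L^1$, because the rescaled source carries a factor $r^2$. Moreover $U$, $W$ and $\min(L,U\cdot SW)$ converge weakly as measures to the constants $U_*$, $W_*$ and $\gamma_*$.

\smallskip
\emph{Step 2: potentials.} Keep only the indices with $|s_k|\leq\frac32$, and denote by $[\,\cdot\,]$ the arithmetic mean over them. Let $V^k=h\sum_{j\leq k}W^j$, and let $\Gamma$ be the fundamental solution, $\Delta\Gamma=\delta_0$. Define
\[
\Psi^k=V^k-[V]+\Gamma*\Big(1_{\cB_2}\big([U]+h\textstyle\sum_j|F^j|\,\one\big)\Big).
\]
These functions belong to $\mathrm W^{2,p}(\cB_2)$ for all $p<\infty$, and
\begin{equation}\label{eq:pot}
\Psi^k-\Psi^{k-1}=hW^k\geq0,\qquad\Delta\Psi^k\geq U^k\geq0\quad\text{on }\cB_2 .
\end{equation}
In the sense of distributions, $\Psi$ converges to the smooth function $\Psi_*=sW_*+(\Gamma*1_{\cB_2})U_*$.

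By \eqref{eq:pot}, $\Psi$ lies below its average against any smooth probability kernel that is radial in $y$ and supported on later times. These averages converge locally uniformly. Hence $(\Psi-\Psi_*)^+\to0$ locally uniformly, componentwise; this is Hartogs' argument. Together with the weak convergence, it gives $\Psi\to\Psi_*$ in $\L^1_{\rm loc}$.

\smallskip
\emph{Step 3: gluing.} We now work on $[-1,1]\times\cB_1$. Let $\theta=s^2+|y|^2-\frac12$ and $0<\kappa<\frac18$. Let $\Phi^k$ be the value of $\Psi_*+\kappa\theta\one$ at time $s_k$. Then
\[
h^{-1}(\Phi^k-\Phi^{k-1})=W_*+\kappa(s_k+s_{k-1})\one\geq0,\qquad\Delta\Phi^k=U_*+2d\kappa\one\geq0 .
\]
Take $\beta$ smooth and convex, with $\beta=0$ on $\R_-$ and $\beta'=1$ on $[\kappa^2,\infty)$. Set
\[
\eta_i^k=\beta(\Psi_i^k-\Phi_i^k),\qquad\Xi^k=\Phi^k+\eta^k .
\]
By Step 2, far enough along the sequence, $\eta^k(y)=0$ whenever $\theta(s_k,y)\geq\kappa$. In particular $\eta$ has compact support.

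For a family $Z=(Z^k)$, write $J(Z)=h^{-1}(Z^k-Z^{k-1})\cdot S\Delta Z^k$. When $J(\Phi+\eta)$ is expanded and integrated, the two mixed terms vanish. Indeed, $\Phi^k-\Phi^{k-1}$ does not depend on $y$, and $\Delta\Phi^k$ does not depend on $k$. Since $S$ is positive semidefinite,
\[
\int\big(J(\Xi)-J(\Phi)\big)=-\sum_k\int_{\cB_1}\nabla(\eta^k-\eta^{k-1}):S\nabla\eta^k\leq0 .
\]
For small $h$, the integrand on the left vanishes outside $\{\theta<2\kappa\}$. Therefore
\begin{equation}\label{eq:upper}
\int_{\{\theta<2\kappa\}}J(\Xi)\leq|\{\theta<2\kappa\}|\,(U_*\cdot SW_*+C\kappa).
\end{equation}

On the other hand, $\Xi_i^k-\Xi_i^{k-1}$ is a convex combination of the increments of $\Phi_i$ and $\Psi_i$, and
\[
\Delta\Xi_i^k\geq(1-\beta')\Delta\Phi_i^k+\beta'\Delta\Psi_i^k .
\]
The entries of $S$ are nonnegative, so $J(\Xi)\geq0$ everywhere. Moreover $J(\Xi)\geq U^k\cdot SW^k$ wherever $\Psi-\Phi\geq\kappa^2\one$ at both steps $k-1$ and $k$. Since $\Psi-\Phi\to-\kappa\theta\one$ in measure, this happens on all of $\{\theta<-\kappa\}$ except a set whose measure tends to $0$. Hence
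\[
\liminf\int_{\{\theta<2\kappa\}}J(\Xi)\geq|\{\theta<-\kappa\}|\,\gamma_* .
\]
Compare with \eqref{eq:upper} and let $\kappa\to0$.
\end{proof}

\subsection{Identification of the limit}\label{sub:end}

Products of controlled functions are controlled. Fix a point $(t,x)$ at which Lemma \ref{lem:lions} holds for all finite products of elements of $\cF$, and Lemma \ref{lem:divcurl} holds for $S_1,\dots,S_m$.

Let $F=(f)_{f\in\cF}$, a continuous map from $\R_+^I$ into a compact metrizable space. Disintegrate $\nu=\int\nu_\sigma\dd\omega(\sigma)$ with respect to $F$, so that $\nu_\sigma$ is supported in the class $\{F=\sigma\}$. By Lemma \ref{lem:lions} and the Stone--Weierstrass theorem, the image of $(X-U)\nu$ under $F$ is zero. So almost every $\nu_\sigma$ has barycentre $U$. Lemma \ref{lem:divcurl} then gives, for each $k$,
\[
\frac12\int\Big(\iint\delta_k(X,Y)\dd\nu_\sigma(X)\dd\nu_\sigma(Y)\Big)\dd\omega(\sigma)=\langle\nu,(X-U)\cdot S_kA(X)\rangle\leq0 ,
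\]
and all these integrals converge absolutely. By (C1), $\delta_1\geq0$ on each class, so $\delta_1$ vanishes almost everywhere. Then $\delta_2\geq0$ almost everywhere, so it vanishes too, and so on. By continuity, for almost every $\sigma$, any two points of the support of $\nu_\sigma$ form a flat pair.

Let $\mathcal C$ be a maximal set of pairwise flat points containing this support. We claim that $\mathcal C$ is convex. Let $X,Y,Z\in\mathcal C$ and $P_s=(1-s)X+sY$. By (C2), $P_s\sim Z$, and $\delta_k(P_s,Z)$ is a polynomial in $s$ of degree at most two. Its coefficient of degree two is $\delta_k(X,Y)=0$, and it vanishes at $s=0$ and $s=1$. So it is zero, and $P_s\in\mathcal C$ by maximality.

By (C2), $A$ and $R$ are affine on $\mathcal C$, and $\mathcal C$ contains the barycentre $U$ of $\nu_\sigma$. Hence $\langle\nu_\sigma,A\rangle=A(U)$, $\langle\nu_\sigma,R\rangle=R(U)$ and $\sigma=F(U)$. Integrating in $\sigma$, we find
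\[
\overline A=A(U),\qquad\overline R=R(U),\qquad\langle\nu,f\rangle=f(U)\quad\text{for }f\in\cF .
\]
So $U$ is a weak solution. The bounds on $\cH(U)$ and $\nabla f(U)$ follow from \eqref{eq:entropy} by lower semicontinuity. This proves Theorem \ref{thm:main}.\qed

\begin{remark}
If there is no flat pair with $X\neq Y$, then $\nu$ is a Dirac mass and $U_N\to U$ in $\L^1(Q_T)$. This is the case for a uniform entropy.
\end{remark}

\subsection{Proof of Theorem \ref{thm:rough}}

We check the two facts listed at the beginning of this section. In case (i), the proof of Lemma \ref{lem:ei} applies with $\Theta=|X||A|$ and does not use the entropy. In case (ii), \eqref{eq:point} and \eqref{eq:weakdual} show as before that $W_N$ is equi-integrable, and $|U_N|+|R(U_N)|\leq C(1+|W_N|)$.

For the gradient bounds, set $z^k=\mathcal Kv^k$. We have $b^k\geq\alpha v^k-C\geq-\alpha\Delta z^k-C$. Applying $\mathcal K$ to \eqref{eq:sub} gives $z^k-z^{k-1}\leq\tau(e^\Delta b^k-b^k)$, whence
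\[
(1-\alpha\tau\Delta)z^k\leq z^{k-1}+C\tau(1+\|b^k\|_1).
\]
By \eqref{eq:point}, $z^k\leq(1-\alpha\tau\Delta)^{-k}z^0+C$. Now
\[
(1-\alpha\tau\Delta)^{-k}=\frac1{(k-1)!}\int_0^\infty s^{k-1}e^{-s}e^{\alpha\tau s\Delta}\dd s,\qquad\|e^{s\Delta}\|_{\L^1\to\L^\infty}\leq C(1+s^{-d/2}).
\]
Hence $\|z^k\|_\infty\leq C(1+(k\tau)^{-d/2})$ for $k>d$.

Fix a small $t>0$ and apply Lemma \ref{lem:dual} to the scheme restarted at step $\lceil t/\tau\rceil$. Its potential is bounded, so \eqref{eq:weakdual} bounds $|U_N||W_N|$ in $\L^1((2t,T)\times\Omega)$. The same is then true of $\cH(U_N)$. So $\int\cH(U^k)\leq C_t$ for some step with $k\tau\leq3t$. Estimate \eqref{eq:entropy}, restarted at that step, gives the gradient bounds on $(3t,T)$.\qed

\section{Applications}\label{sec:appl}

\subsection{Checking completeness}

\begin{proposition}\label{prop:criteria}
An entropy is complete in each of the following cases. In \textnormal{(i)--(iii)}, $L\geq1$ is arbitrary and the constants may depend on it.
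\begin{itemize}
\item[\rm(i)] $\cD_X(\xi)\geq c_L\sum_{i:\,x_i\geq1/L}\xi_i^2$ for $|X|\leq L$, with $c_L>0$. This includes uniform entropies.
\item[\rm(ii)] $A_i=p_ix_i$ with $p=(p_i)_i$ continuous and positive, and $|\D p(X)\xi|^2\leq C_L\cD_X(\xi)$ on $\{|p|\leq L\}$.
\item[\rm(iii)] $|\D A(X)\xi|^2\leq C_L\cD_X(\xi)$ on $\{|A|\leq L\}$, the level sets of $A$ are convex, and $R$ is affine on each of them.
\item[\rm(iv)] For some $J\geq0$, the functions $A_1,\dots,A_J$ and $\cH$ depend only on $x_1,\dots,x_J$ and satisfy \textnormal{(i)} or \textnormal{(ii)} in these variables. For $i>J$, $A_i$ depends only on $x_1,\dots,x_i$ and is strictly increasing in $x_i$.
\end{itemize}
\end{proposition}

\begin{proof}
In the first three cases we take $m=1$ and $S_1=\mathrm{Id}$.

(i) Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$. The functions $\theta(x_i)\prod_j\chi(x_j/L)$, with $\theta\in\mathscr C_c^1(\R_+^*)$, are controlled. Countably many of them separate the points of $\R_+^I$.

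(ii) The functions $\theta\circ p$, with $\theta\in\mathscr C_c^1(\R^I)$, are controlled. With countably many of them, $X\sim Y$ means $p(X)=p(Y)$. In that case $\delta_1(X,Y)=\sum_ip_i(X)(x_i-y_i)^2$, so \eqref{eq:simple} holds.

(iii) In the same way, we can arrange that $X\sim Y$ means $A(X)=A(Y)$. All equivalent pairs are flat, and (C2) is the assumption.

(iv) Let $S_1$ be the orthogonal projection onto the first $J$ coordinates. Let $S_2,S_3,\dots$ be the projections onto the coordinates $J+1,J+2,\dots$. If $X\sim Y$, the first block in which $X$ and $Y$ differ gives the first nonzero $\delta_k$, and it is positive.
\end{proof}

\begin{remark}
With $J=0$ and $\cH=0$, case (iv) treats triangular diffusion with any number of species, coupled in both directions by the reactions.

The inequality in (iii) holds whenever the mobility matrix $M=\D A\,(\D^2\cH)^{-1}$ is symmetric and bounded on $\{|A|\leq L\}$. Indeed, with $\zeta=\D^2\cH\,\xi$, we have $|M\zeta|^2\leq\|M\|\,\zeta\cdot M\zeta$. For such systems, injectivity of $A$ makes uniformity unnecessary. If $R=0$, convexity of the level sets is enough.
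\end{remark}

\subsection{Proof of Theorem \ref{thm:db}}

Set $\zeta_i=(\pi_iq_i'(x_i)/x_i)^{1/2}\xi_i$. Detailed balance gives $\cD_X(\xi)=\zeta\cdot\mathcal N(X)\zeta$. So \eqref{eq:parab} implies
\begin{equation}\label{eq:dissdb}
\cD_X(\xi)\geq c_L\sum_i\pi_i\,e_i(x_i)\frac{q_i'(x_i)}{x_i}\,\xi_i^2\qquad\text{for }|X|\leq L .
\end{equation}
In particular $\cH$ is an entropy.

\emph{Completeness.} For each integer $n$ we choose cutoffs $\chi_j$ as follows. If $q_j$ is constant on some half-line $[L_j,\infty)$, take $\chi_j=1$. In this case $\mathcal N$ and $e_j$ do not depend on $x_j\geq L_j$. Otherwise take $\chi_j$ of bounded support, equal to $1$ on $[0,n]$, with $\chi_j'$ compactly supported in $\{q_j'>0\}$. Then \eqref{eq:dissdb} holds with a fixed constant on the support of $\prod_j\chi_j(x_j)$. Hence $\theta(x_i)\prod_j\chi_j(x_j)$ is controlled whenever $\theta'$ is continuous with compact support in $\{q_i'>0\}$.

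Choose one such $\theta$, nondecreasing and nonconstant, with $\theta'$ supported in each closed rational interval contained in $\{q_i'>0\}$. For the resulting countable family, $X\sim Y$ forces $q_i'=0$ between $x_i$ and $y_i$. Thus $p(X)=p(Y)$ and
\[
(X-Y)\cdot(A(X)-A(Y))=\sum_ip_i(X)(x_i-y_i)^2\geq\sum_{i:\,x_i\neq y_i}e_i(\max(x_i,y_i))\,(x_i-y_i)^2 .
\]
This proves \eqref{eq:simple}.

\emph{Reactions.} We have $x\varphi_i'(x)=\varphi_i(x)+q_i(x)-q_i(1)$. For $x\geq2$,
\[
\varphi_i(x)=\int_1^x\Big(\frac xs-1\Big)q_i'(s)\dd s\geq q_i(x/2)-q_i(1).
\]
With the doubling assumption, this gives $-C\leq x\varphi_i'(x)\leq C(1+\varphi_i(x))$. Since $-C(1+|X|)\leq r_i\leq C$, we obtain \textbf{A2}. Next, $|A(X)|\geq I^{-1}|X|\min_ie_i(|X|/I)$. It follows that $|X|+|R|=o(|X||A|)$ and that $|A|\geq\alpha|X|-C$. Conditions \textbf{A1} and \eqref{eq:each} are clear, so Theorem \ref{thm:main} applies.

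\emph{Rough data.} The function $\varphi_i$ is bounded on $[0,1]$, and $\varphi_i(x)\leq x\varphi_i'(x)\leq xq_i(x)$ for $x\geq1$. If $m_{ii}>0$, this gives $\varphi_i\leq C(1+A_i)$. If $q_i=O(x^2)$, an integration by parts gives $\varphi_i'=O(x)$, so $\varphi_i=O(x^2)$. Hence $\cH\leq C(1+|X||A|)$, and Theorem \ref{thm:rough} applies.\qed

\section{Counterexamples}\label{sec:counter}

\subsection{An entropy is not enough}

We prove Theorem \ref{thm:counter}(i). The idea goes back to the counterexamples to Peano's theorem in infinite dimension, in particular \cite{Yorke}. In time windows accumulating at $t=0$, three diffusing unknowns inspect a non-diffusing unknown $\sigma$ at smaller and smaller scales. They correct it unless the local averages of both $\sigma^+$ and $\sigma^-$ are at least $\frac14$. No measurable function passes this test at all scales.

\smallskip
\emph{Step 1: an auxiliary system.} Let $b$ be continuous, positive on $(0,1)$ and zero elsewhere, with $\int b=1$. For $k\geq4$ let $\eps_k=e^{-k}$. We choose below a time $h_k\leq h_{k-1}/10$, starting from $h_3=1$, and integers $n_k,\ell_k\geq1$. Put $b_k^j(t)=h_k^{-1}b(t/h_k-j)$, which is supported in $[jh_k,(j+1)h_k]$. With $\phi(s)=\min(1,s^+)$, define
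\begin{gather*}
\sigma=\max(-1,\min(1,y/t^2)),\qquad D_k=\min\Big(\tfrac14,\max_\pm\big(\tfrac14-w_\pm/h_k^2\big)^+\Big),\qquad\lambda_k=(v^+/h_k^2)^{1/\ell_k},\\
\zeta_k(x)=\tfrac1\pi\arccos\cos(n_kx),\qquad\chi_{k,+}=\phi\Big(\frac{\lambda_k-\zeta_k}{\eps_k}\Big),\qquad\chi_{k,-}=\phi\Big(\frac{\lambda_k+\zeta_k-1}{\eps_k}\Big).
\end{gather*}
Consider, with zero initial data and Neumann conditions for $w_\pm$ and $v$,
\begin{equation}\label{eq:aux}
\begin{aligned}
\partial_tw_\pm-\partial_x^2w_\pm&=\textstyle\sum_kh_k^2b_k^1(t)\,\sigma^\pm,\\
\partial_tv-\partial_x^2v&=\textstyle\sum_kh_k^2b_k^3(t)\,D_k^{\ell_k},\\
\partial_ty&=2t\sigma+t^2\textstyle\sum_kk\,b_k^5(t)\big[\chi_{k,+}(1-\sigma)-\chi_{k,-}(1+\sigma)\big].
\end{aligned}
\end{equation}
The right-hand sides tend uniformly to $0$ as $t\to0$. They are therefore continuous functions of $(t,x,w_\pm,v,y)$ up to $t=0$.

For $t\in[3h_k,4h_k]$, let $P_{k,t}=\int b_k^1(s)e^{(t-s)\Delta}\dd s$. A \emph{$k$-cell} is an interval $(j\pi/n_k,(j+1)\pi/n_k)$; the function $\zeta_k$ maps it affinely onto $(0,1)$. The parameters are chosen recursively, in the order $n_k,h_k,\ell_k$.
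\begin{itemize}
\item[(P1)] For $k\geq5$, $n_k$ is so large that the following holds. If $0\leq g\leq1$ has average at least $c$ on every $k$-cell, then $P_{k-1,t}\,g\geq c-\eps_k$. This is possible because the kernels of $P_{k-1,t}$ are uniformly continuous. We take $n_4=1$.
\item[(P2)] $n_k\sqrt{h_k}\leq\eps_k$ and, for $k\geq5$, $2h_k^2\leq h_{k-1}^2\,\eps_{k-1}^{\ell_{k-1}}$.
\item[(P3)] For any solution, $w_\pm/h_k^2$ solves the heat equation on $(2h_k,6h_k)$ and takes values in $[0,2]$. So $D_k$ is Lipschitz on $[3h_k,4h_k]\times\overline\Omega$, with a constant depending only on $h_k$. Let $d_k$ be its maximum on this set. We take $\ell_k$ so large that, for all $[0,\frac14]$-valued functions $D_k$ with this Lipschitz bound,
\[
\Big(\int b_k^3(s)\,e^{(t-s)\Delta}D_k(s)^{\ell_k}\dd s\Big)^{1/\ell_k}\geq d_k-\eps_k\quad\text{on }[5h_k,6h_k]\times\overline\Omega .
\]
This is possible because the heat kernel is bounded below for these times.
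\end{itemize}

\smallskip
\emph{Step 2: \eqref{eq:aux} has no solution.} Suppose it has one on some time interval, and consider large $k$. For almost every $x$, the last equation gives $|y|\leq t^2$. So $\sigma=y/t^2$ and
\[
\partial_t\sigma=\textstyle\sum_kk\,b_k^5(t)\big[\chi_{k,+}(1-\sigma)-\chi_{k,-}(1+\sigma)\big].
\]
In particular, $\sigma$ equals a fixed function $\sigma_k(x)$ for $t\in[6h_{k+1},5h_k]$.

By (P2), the windows of index larger than $k$ contribute at most $h_k^2\eps_k^{\ell_k}$ to $w_\pm$ and to $v$. Duhamel's formula and (P3) then give
\begin{align}
0\leq w_\pm/h_k^2-P_{k,t}\sigma_k^\pm&\leq\eps_k&&\text{on }[3h_k,4h_k],\label{eq:meas}\\
|\lambda_k-d_k|&\leq\eps_k&&\text{on }[5h_k,6h_k].\label{eq:read}
\end{align}
From \eqref{eq:meas} we get $P_{k,t}\sigma_k^\pm\geq\frac14-d_k-\eps_k$. For any interval $J$ we have $\|P_{k,t}1_J-1_J\|_1\leq C\sqrt{h_k}$. Since $P_{k,t}$ is self-adjoint,
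\begin{equation}\label{eq:interval}
\int_J\sigma_k^\pm\geq\big(\tfrac14-d_k-\eps_k\big)|J|-C\sqrt{h_k}.
\end{equation}

By \eqref{eq:read}, the window $[5h_k,6h_k]$ acts on $\sigma$ as follows:
\begin{itemize}
\item $\sigma_{k-1}\geq1-2\eps_k$ where $\zeta_k<d_k-2\eps_k$;
\item $\sigma_{k-1}\leq-1+2\eps_k$ where $\zeta_k>1-d_k+2\eps_k$;
\item $\sigma_{k-1}=\sigma_k$ where $d_k+\eps_k\leq\zeta_k\leq1-d_k-\eps_k$.
\end{itemize}
Within a $k$-cell, the last set is an interval. By \eqref{eq:interval} and (P2), the average of $\sigma_{k-1}^\pm$ on each $k$-cell is therefore at least
\[
d_k+(1-2d_k)\big(\tfrac14-d_k\big)-C\eps_k\geq\tfrac14-\tfrac12d_k-C\eps_k .
\]
Now (P1), and \eqref{eq:meas} at rank $k-1$, give $d_{k-1}\leq\frac12d_k+C\eps_k$. Since $d_j\leq\frac14$ for all $j$, iterating this inequality yields $d_k\leq C\eps_k$.

It follows that $\|\sigma_{k-1}-\sigma_k\|_1\leq C\eps_k$. So $\sigma_k$ converges in $\L^1$ to some $\sigma_\infty$. By \eqref{eq:interval}, $\int_J\sigma_\infty^\pm\geq|J|/4$ for every interval $J$. Thus $\sigma_\infty^+\geq\frac14$ and $\sigma_\infty^-\geq\frac14$ almost everywhere, which is absurd.

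\smallskip
\emph{Step 3: reduction to the form \eqref{eq:sys}.} Choose $a$ as in the statement, with $a=2$ on $[1,3]$. Take $\Uin=(2,2+\cos x,2,2,2,2)$. On the box $[\frac12,\frac72]^6$, set $R_1=1$ and $R_2=u_2-2$. Let $R_3,\dots,R_6$ be the right-hand sides of \eqref{eq:aux}, evaluated at
\[
t=(u_1-2)^+,\quad x=\arccos\max(-1,\min(1,u_2-2)),\quad(w_+,w_-,v,y)=(u_3,\dots,u_6)-(2,\dots,2).
\]
Extend $R$ continuously, with compact support in $(\R_+^*)^6$.

Let $U$ be a weak solution. Its first five components solve heat equations with bounded sources, so they stay in $[\frac12,\frac72]$ for a short time. For a short time, $\tilde u=2+\int_0^tR_6(U)$ also stays in $[1,3]$. So $e=u_6-\tilde u$ solves
\[
\partial_te=\partial_x^2(a(u_6)-a(\tilde u)),\qquad e(0)=0 .
\]
The function $g=a(u_6)-a(\tilde u)-e$ is bounded. The cosine coefficients satisfy $e_n'+n^2e_n=-n^2g_n$, so $\|e_n\|_{\L^2_t}\leq\|g_n\|_{\L^2_t}$ and $e\in\L^2$. We may therefore write
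\[
\sum_{n\geq1}\frac{e_n(t)^2}{2n^2}=-\int_0^t\!\!\int_\Omega e\,(a(u_6)-a(\tilde u))\leq0 .
\]
As $e_0=0$, this gives $u_6=\tilde u$. Hence $U$ stays in the box for a short time. It follows that $u_1=2+t$ and $u_2=2+\cos x$, and that the other components solve \eqref{eq:aux}. This contradicts Step 2.\qed

\subsection{Condensation}

We prove Theorem \ref{thm:counter}(ii). Consider
\[
\partial_tv-\partial_x^2v=4v-6\sqrt v,\qquad\partial_tu-\partial_x^2\big[(1+10v^{1/4})(1-e^{-u})\big]=1 .
\]
The entropy $\cH=0$ is complete by Proposition \ref{prop:criteria}(iv), and the growth conditions of the statement are immediate. Set
\[
v_0=(1-\cos x)^2,\qquad g=1+10v_0^{1/4},\qquad W_0=1+\pi x-x^2/2 .
\]
Then $g(0)=W_0(0)$ and $g-W_0\geq x$ on $(0,\pi)$. So $u_0=\log\frac g{g-W_0}$ is nonnegative, belongs to $\L^2$, and satisfies $g(1-e^{-u_0})=W_0$.

Suppose that $(v,u)$ is a weak solution with data $(v_0,u_0)$. The function $v_0$ is a steady state of the first equation, whose reaction is one-sided Lipschitz. So $v=v_0$ by $\L^1$ contraction. Let $W=g(1-e^{-u})$ and $E=\int_0^t(W-W_0)$. For almost every $t$, the second equation gives
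\[
E_{xx}=u-u_0,\qquad E_x(t,0)=-\pi t,\qquad E_x(t,\pi)=0 .
\]
We have $E_tE_{xx}=(W-W_0)(u-u_0)\geq0$. Moreover $E(\cdot,0)$ is nonincreasing, because $E_t\leq g-W_0$ and $g(0)=W_0(0)$. Since $E_t\in\L^\infty$ and $E_{xx}\in\L^1$, mollification in time justifies
\[
\frac12\int_\Omega E_x(t)^2+\int_0^t\!\!\int_\Omega E_tE_{xx}=\pi\int_0^ts\,E_t(s,0)\dd s\leq0 .
\]
Hence $E_x=0$, which contradicts $E_x(t,0)=-\pi t$.\qed

\section{Conclusion}

For systems of the form \eqref{eq:sys}, the dissipation does not have to control every gradient. The Laplacian structure rules out the remaining oscillations as soon as $A$ is strictly monotone along them. It also yields equi-integrability of $A(U)$ from the mass alone. Theorem \ref{thm:counter} shows that neither completeness nor the condition $|X|=o(\Theta)$ can simply be omitted.

We do not claim that completeness is necessary for existence, and we leave three questions open.
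\begin{itemize}
\item Is a uniformly convex entropy enough when $R$ is Lipschitz, or zero? Our counterexample uses a non-Lipschitz reaction. A different method is needed when a level set of $A$ is not convex. For $R=0$, stationary mixtures of two points of that set are solutions, and some of their weak limits are not.
\item Is a uniformly convex entropy enough when $A$ is a homeomorphism? Proposition \ref{prop:criteria}(iii) answers this only under a bound such as the one given by a symmetric mobility.
\item Can the growth condition on $R$ in \textbf{A3} be removed under \eqref{eq:each}?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{Ball} J. M. Ball, A version of the fundamental theorem for Young measures, Lecture Notes in Phys. 344, Springer, 1989.
\bibitem{BT} E. Bedford, B. A. Taylor, The Dirichlet problem for a complex Monge--Amp\`ere equation, Invent. Math. 37 (1976).
\bibitem{BDD} H. Bouton, L. Desvillettes, H. Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, preprint, 2025.
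\bibitem{CJ} L. Chen, A. J\"ungel, Analysis of a parabolic cross-diffusion population model without self-diffusion, J. Differential Equations 224 (2006).
\bibitem{CDJ} X. Chen, E. S. Daus, A. J\"ungel, Global existence analysis of cross-diffusion population systems for multiple species, Arch. Ration. Mech. Anal. 227 (2018).
\bibitem{CJ2} X. Chen, A. J\"ungel, Global renormalized solutions to reaction-cross-diffusion systems, arXiv:1711.01463.
\bibitem{CJW} X. Chen, A. J\"ungel, L. Wang, The Shigesada--Kawasaki--Teramoto cross-diffusion system beyond detailed balance, arXiv:2207.09876.
\bibitem{CJZ} X. Chen, A. J\"ungel, M. Zhang, Construction of entropies for cross-diffusion systems, arXiv:2611.06578.
\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$, arXiv:0907.0397.
\bibitem{DLM} L. Desvillettes, T. Lepoutre, A. Moussa, Entropy, duality, and cross diffusion, SIAM J. Math. Anal. 46 (2014).
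\bibitem{DLMT} L. Desvillettes, T. Lepoutre, A. Moussa, A. Trescases, On the entropic structure of reaction-cross diffusion systems, Comm. Partial Differential Equations 40 (2015).
\bibitem{DM} L. Desvillettes, A. Moussa, Perturbative global solutions of a large class of cross diffusion systems in any dimension, arXiv:2403.00391.
\bibitem{DV} J. I. D\'iaz, I. I. Vrabie, Existence for reaction diffusion systems. A compactness method approach, J. Math. Anal. Appl. 188 (1994).
\bibitem{DH} B. Du, P. Huang, A triangle condition for the Shigesada--Kawasaki--Teramoto cross-diffusion system, arXiv:2612.03392.
\bibitem{FM} I. Fonseca, S. M\"uller, $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures, SIAM J. Math. Anal. 30 (1999).
\bibitem{Jacobs} M. Jacobs, Existence of solutions to reaction cross diffusion systems, arXiv:2107.12412.
\bibitem{LP} E.-H. Laamri, B. Perthame, Reaction-diffusion systems with initial data of low regularity, arXiv:1908.09693.
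\bibitem{LM} T. Lepoutre, A. Moussa, Entropic structure and duality for multiple species cross-diffusion systems, Nonlinear Anal. 159 (2017); arXiv:1609.08503.
\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2, Oxford University Press, 1998.
\bibitem{M16} A. Moussa, Some variants of the classical Aubin--Lions lemma, J. Evol. Equ. 16 (2016).
\bibitem{M20} A. Moussa, From nonlocal to classical Shigesada--Kawasaki--Teramoto systems: triangular case with bounded coefficients, SIAM J. Math. Anal. 52 (2020).
\bibitem{PR} M. Pierre, G. Rolland, Global existence for a class of quadratic reaction-diffusion systems with nonlinear diffusions and $L^1$ initial data, Nonlinear Anal. 138 (2016).
\bibitem{PS} M. Pierre, D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, SIAM J. Math. Anal. 28 (1997).
\bibitem{SKT} N. Shigesada, K. Kawasaki, E. Teramoto, Spatial segregation of interacting species, J. Theoret. Biol. 79 (1979).
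\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial differential equations, Heriot-Watt Symposium IV, Pitman, 1979.
\bibitem{Yorke} J. A. Yorke, A continuous differential equation in Hilbert space without existence, Funkcial. Ekvac. 13 (1970).
\end{thebibliography}
\end{document}
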